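\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{subsec}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{myeq}{\stepcounter{theorem}\begin{equation}\tag{\thetheorem}}
{\end{equation}\ignorespacesafterend}
\newenvironment{mysubsection}[1]{\begin{subsec}\textbf{#1.}}{\end{subsec}}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\SO}{(\mathcal{S},\mathcal{O})}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Cato}{\mathsf{Cat}_{\cO}}
\newcommand{\Trk}[1]{\mathsf{Gpd}^{#1}(\Cato)}
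\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\AW}{\operatorname{AW}}
\newcommand{\HSO}[1]{H^{#1}_{\mathrm{SO}}}
\newcommand{\HC}[1]{H^{#1}_{\mathrm{C}}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\bl}{\bullet}

\begin{document}

\title[Comonad cohomology and $k$-invariants]
{Comonad Cohomology and $k$-invariants of $n$-fold Track Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a comonad on categories enriched in $n$-fold groupoids whose cohomology is
$\SO$-cohomology, in every degree and with no freeness hypothesis. With delooped coefficients it
computes a relative $\SO$-cohomology, and so fits into a long exact sequence. For $n=1$ this is the
sequence stated by Blanc and Paoli for a smaller comonad. We show that it fails for their comonad,
and determine exactly which comonads of this kind compute $\SO$-cohomology. We then express the
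$k$-invariants of an arbitrary simplicial category as explicit comonad $2$-cocycles.
\end{abstract}

\maketitle

\section*{Introduction}

A category $Y$ enriched in simplicial sets, with object set $\cO$, has a Postnikov tower
$(P^nY)_{n\geq0}$, formed in each mapping space. The section $P^1Y$ is modelled by a \emph{track
category}, that is, a category enriched in groupoids. Each later section is determined by the
preceding one and a \emph{$k$-invariant}
\[
k_n\in\HSO{n+2}(P^nY;\pi_{n+1}Y)\qquad(n\geq1)
\]
in the $\SO$-cohomology of Dwyer, Kan and Smith \cite{DKS}.

In \cite{BP3}, Blanc and Paoli raise the problem of describing these groups and classes
algebraically. As a first step they consider the comonad on track categories which is generated by
the $2$-cells; we call it the \emph{arrow comonad}. Their main result, \cite[Theorem 4.12]{BP3},
asserts that its cohomology fits into a long exact sequence
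\begin{myeq}\label{eq-bp}
\cdots\to\HSO{s}(X;M)\to\HSO{s}(X_0;M)\to\HC{s}(X;EM)\to\HSO{s+1}(X;M)\to\cdots.
\end{myeq}
Here $X_0$ is the category of $1$-cells of $X$, and $EM$ is the module $M$ placed on the $2$-cells.
When $X_0$ is free, this would identify the two theories up to a shift. The sequel \cite{BP4}
iterates the arrow comonad in order to treat categories enriched in weakly globular $n$-fold
groupoids.

However, the resolution given by the arrow comonad does not involve the vertical composition of
$2$-cells, and as a result \eqref{eq-bp} is false for it (Proposition \ref{prop-counterexample}).
We therefore enlarge the comonad, taking all cells of the multinerve as generators. Call a category
enriched in arbitrary $n$-fold groupoids an \emph{$n$-fold track category}. For every $n\geq1$, every
such $X$ and every module $M$, we prove the following.

\begin{enumerate}
\item Our main result, Theorem \ref{thm-main}, gives
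$\HC{s}(X;M)\cong\HSO{s}(X;M)$ for all $s\geq0$, with no shift, no correction term and no replacement
of $X$. More generally, if $M$ is delooped in any set $T$ of directions, comonad cohomology is the
$\SO$-cohomology of $X$ relative to its faces in those directions. The case $n=1$, $T=\{1\}$ is
\eqref{eq-bp} for the enlarged comonad.
\item The enlargement is necessary. Generators with multidegrees in $I\subseteq\NN^n$ suffice if and
only if $I$ is cofinal. Otherwise they give the right groups in a finite range, which we determine
exactly (Theorem \ref{thm-range}).
\item The group $\HC{2}(X;EM)$ classifies linear extensions of $X$ to an $(n+1)$-fold track category
(Theorem \ref{thm-extensions}). The Postnikov tower of any simplicial category is modelled
functorially by a tower of such extensions, whose factor sets are the $k$-invariants
(Theorem \ref{thm-postnikov}). Conversely, its sections can be rebuilt from a track category and a
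sequence of modules and $2$-cocycles (Corollary \ref{cor-rebuild}).
\end{enumerate}

The plan of resolving by homotopically discrete free objects and passing to the diagonal is that of
\cite{BP3,BP4}, and our comonad is a variant of the model-induced comonads of \cite{AT}. Exact
sequences like \eqref{eq-bp} are known for crossed modules \cite{Pa}, and in homology for crossed
$n$-cubes \cite{CELP}. These use free objects in categories of groups, and our counterexample does not
concern them. Other descriptions of $\SO$-cohomology are given by twisted arrow categories in
\cite{HNP,BM}, and for track categories by a Baues--Wirsching type complex in \cite{BP1}, which also
treats the $k$-invariant of a two-track category. The idea of viewing each $k$-invariant as a
\emph{two}-dimensional comonad class, through the torsors of \cite{Du}, is taken from Bullejos, Faro
and Garc\'{\i}a-Mu\~noz \cite{BFG}. They carry it out for crossed complexes, which model only some
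homotopy types. The results in (3) cover all simplicial categories, and in particular all spaces.

\begin{mysubsection}{Notation and conventions}
We fix a set $\cO$. The category $\Cato$ consists of the categories with object set $\cO$ and the
functors fixing $\cO$. An \emph{$\SO$-category} is a simplicial object in $\Cato$. If $Y$ is an
$n$-fold simplicial object in $\Cato$ and $k\in\NN^n$, a morphism of $Y_k$ is a \emph{cell} of $Y$ of
degree $k$. We order $\NN^n$ componentwise, put $|k|=\sum k_i$, and write $1_T\in\NN^n$ for the
characteristic function of $T\subseteq\{1,\dots,n\}$. The functor $\Diag$ is the diagonal in all
simplicial directions present, and $\boxtimes$ is the external (cartesian or tensor) product.
Groupoids are identified with their nerves. We write $\Hom_X$ for maps over $X$, and omit pullback
of coefficients from the notation. References to \cite{BP3} follow the arXiv numbering.
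\end{mysubsection}

\begin{mysubsection}{Organization}
Section \ref{sec-prelim} collects the background. Section \ref{sec-res} constructs the comonad
resolution, and Section \ref{sec-main} proves the comparison theorem. Section \ref{sec-restricted}
treats smaller comonads, including the arrow comonad. Section \ref{sec-ext} classifies linear
extensions, and Section \ref{sec-post} applies this to Postnikov systems. No result of
\cite{BP3,BP4} is used in the proofs.
\end{mysubsection}

\section{Preliminaries}\label{sec-prelim}

This section fixes our conventions for $n$-fold track categories and their modules, and states the
standard facts that we need.

\begin{mysubsection}{$n$-fold track categories}\label{ss-track}
A simplicial set $Y$ is a groupoid if and only if
\begin{myeq}\label{eq-tree}
Y_m\longrightarrow\Hom(\Gamma,Y)\quad\text{is bijective}
\end{myeq}
for each $m\geq1$ and each spanning tree $\Gamma$ in the $1$-skeleton of $\Delta[m]$. Indeed, the
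spines give the Segal condition, and the outer horns of $\Delta[2]$ give inverses. Conversely, the
free groupoid on $\Gamma$ is the groupoid $J[m]$ with exactly one arrow between any two elements of
$[m]=\{0,\dots,m\}$.

An \emph{$n$-fold groupoid} is an $n$-fold simplicial set which is a groupoid in each direction when
the other indices are fixed. For $k\in\NN^n$ let $J[k]=J[k_1]\boxtimes\dots\boxtimes J[k_n]$.
Groupoids are closed under limits, so arguing one direction at a time gives
\begin{myeq}\label{eq-yoneda}
\Hom(J[k],Y)\cong Y_k
\end{myeq}
for every $n$-fold groupoid $Y$.

An \emph{$n$-fold track category} is an $n$-fold simplicial object $X$ in $\Cato$ for which every
$X(a,b)$ is an $n$-fold groupoid. These form the category $\Trk{n}$. The $n$-track categories of
\cite{BP4} are a full subcategory.

For $S\subseteq\{1,\dots,n\}$, the \emph{face} $X^S\in\Trk{n}$ is obtained by setting the indices in
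$S$ equal to $0$, so that it is constant in those directions. The degeneracies embed $X^S$ in $X$. For
$n=1$, the face $X^{\{1\}}$ is the category $X_0$.
\end{mysubsection}

\begin{mysubsection}{Modules}\label{ss-modules}
Let $X$ be an $n$-fold simplicial object in $\Cato$. A \emph{module} over $X$ is an abelian group
object $M\to X$ among such objects over $X$, for which every simplicial operator induces
isomorphisms on fibers $M_x\to M_{\theta^*x}$. Thus $M$ is a local system on each $X(a,b)$, with
composition homomorphisms $M_y\oplus M_x\to M_{yx}$. It restricts to a module over $\Diag X$.

Given $Y\to X$, let
\[
D^k(Y)=\Hom_{X_k}(Y_k,M_k)
\]
be the group of \emph{derivations} on $Y_k$. This is an $n$-fold cosimplicial abelian group, with
$(\theta_*c)(y)=c(\theta^*y)\in M_{\theta^*y}\cong M_y$. We write $\delta_i$ for its differential in
direction $i$. If $Y_k$ is a free category, then $D^k(Y)=\prod_\gamma M_\gamma$, the product being
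over the generators.

For an $n$-fold simplicial abelian group $V$, let $M\otimes V\to X$ be the abelian group object with
fiber $M_x\otimes V_k$ over a cell $x$ of degree $k$. Let $C^m$ and $Z^m$ be the simplicial abelian
groups whose $p$-simplices are the normalized integral $m$-cochains, respectively $m$-cocycles, on
$\Delta[p]$. Then $C^m$ is contractible, $Z^m=K(\ZZ,m)$, and $\delta:C^m\to Z^{m+1}$ is onto with kernel
$Z^m$.
\end{mysubsection}

\begin{definition}\label{def-deloop}
Let $X\in\Trk{n}$ and $T\subseteq\{1,\dots,n\}$. The \emph{delooping} of $M$ in the directions $T$ is
$E_TM=M\otimes(V_1\boxtimes\dots\boxtimes V_n)$, where $V_i=Z^1$ for $i\in T$, and $V_i=Z^0=\ZZ$
otherwise. Thus $E_\emptyset M=M$. We write $EM$ when $T=\{1,\dots,n\}$.
\end{definition}

A $1$-cocycle on $\Delta[m]$ is freely determined by its values on a spanning tree, so
\eqref{eq-tree} shows that $E_TM$ lies in $\Trk{n}$. Evaluation in degree $1_T$ gives
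\begin{myeq}\label{eq-cocycles}
\Hom_X(Y,E_TM)\cong\{c\in D^{1_T}(Y):\ \delta_ic=0\text{ for }1\leq i\leq n\}.
\end{myeq}
The map corresponding to $c$ sends a cell $y$ to the cocycle $\theta\mapsto c(\theta^*y)$.

\begin{remark}
In \cite{BP3} a module over a track category $X$ is an abelian group object $N\to X$ among track
categories with the same $1$-cells as $X$. Let $M_f$ be the fiber of $N$ over the identity $2$-cell
of $f$, and let the $2$-cells of $X$ act by conjugation through the zero section. This is a module $M$
in our sense, and $N\cong EM$. So the coefficient objects of \cite{BP3} are exactly the $EM$.
\end{remark}

\begin{mysubsection}{$\SO$-cohomology}\label{ss-so}
By \cite[\S 7]{DK}, the $\SO$-categories form a proper model category, whose fibrations and weak
equivalences are defined on mapping spaces. A map is \emph{free} if in each degree it freely adjoins a
set of generators, and these sets are closed under degeneracies. Free maps are cofibrations.

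Let $M$ be a module over an $\SO$-category $Y$, and $V$ a simplicial abelian group. Over a simplex
$y:\Delta[q]\to Y(a,b)$, the object $M\otimes V$ is the product $\Delta[q]\times(M_y\otimes V)$. Hence a
surjection $V\to V'$ induces a fibration $M\otimes V\to M\otimes V'$, and a homotopy equivalence of
simplicial abelian groups induces a weak equivalence.

The twisted Eilenberg--Mac~Lane object is $M\otimes Z^s$. For a cofibrant replacement $Q\to Y$, the
group $\HSO{s}(Y;M)$ consists of the homotopy classes of maps $Q\to M\otimes Z^s$ over $Y$
(see \cite{DKS}). Such maps are the normalized $s$-cocycles of $D^\bl(Q)$. The path object
$M\otimes(Z^s\oplus C^{s-1})$, with endpoints $z$ and $z+\delta c$, shows that two of them are homotopic
precisely when they are cohomologous. Therefore
\begin{myeq}\label{eq-so}
\HSO{s}(Y;M)=H^sD^\bl(Q).
\end{myeq}
For $X\in\Trk{n}$ we put $\HSO{s}(X;M)=\HSO{s}(\Diag X;M)$.

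A class in $\HSO{s}(Y;M)$ \emph{classifies} a map $Y'\to Y$ if $Y'$ is weakly equivalent over $Y$ to
the homotopy pullback of the zero section $Y\to M\otimes Z^s$ along a representative
$Q\to M\otimes Z^s$. The homotopy fibers on mapping spaces are then of type $K(M_y,s-1)$. For $Y$
fibrant and $n\geq1$, the map $P^{n+1}Y\to P^nY$ is classified by a class
$k_n\in\HSO{n+2}(P^nY;\pi_{n+1}Y)$ (see \cite[\S 3]{DKS}). As usual, we regard this $k$-invariant as
defined up to automorphisms of the coefficient module.
\end{mysubsection}

\begin{mysubsection}{Diagonals}\label{ss-diag}
We use the following three facts.
\begin{itemize}
\item[(D1)] A degreewise weak equivalence of bisimplicial sets induces a weak equivalence of
diagonals \cite[Proposition IV.1.7]{GJ}.
\item[(D2)] If a map of bisimplicial sets is $(c-q)$-connected in each degree $q$, its diagonal is
$c$-connected \cite[Lemma 2.4]{ERW}.
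\item[(D3)] For a multicosimplicial abelian group $D$, the Alexander--Whitney map
$\AW:\Tot D\to\Diag D$ from the total cochain complex is a natural chain homotopy equivalence, and
dually for multisimplicial abelian groups \cite[\S 2]{DP}.
\end{itemize}
\end{mysubsection}

\section{Comonad resolutions of $n$-fold track categories}\label{sec-res}

We now define the comonad, and show that it resolves an $n$-fold track category and all its faces at
once.

\begin{mysubsection}{The comonad $\cK$}\label{ss-comonad}
Let $U$ send $X\in\Trk{n}$ to the family of reflexive graphs underlying the categories $X_k$, for
$k\in\NN^n$. Given any family $G=(G_k)$ of reflexive graphs on $\cO$, let $\bar G_k$ be the graph of
non-identity edges of $G_k$, and set
\[
LG=F\Big(\coprod_{k\in\NN^n}\bar G_k\times J[k]\Big),
\]
where the free category functor $F$ is applied in each multidegree. Then $LG(a,b)$ is a disjoint
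union, indexed by paths from $a$ to $b$, of finite products of objects $J[k]$. So $LG\in\Trk{n}$, and
$L$ is left adjoint to $U$ by \eqref{eq-yoneda}. In other words, a map $LG\to X$ is a free choice, for
each \emph{basic cell} $g\in\bar G_k(a,b)$, of an element of $X_k(a,b)$.

Let $\eta$ and $\varepsilon$ be the unit and counit, and put $\cK=LU$. The standard resolution
$\cK_\bl X\to X$ has $\cK_pX=\cK^{p+1}X$, with faces $\cK^i\varepsilon\cK^{p-i}$ and degeneracies
$\cK^iL\eta U\cK^{p-i}$.
\end{mysubsection}

\begin{remark}
Each $LG(a,b)$ is a disjoint union of external products of groupoids of the form $J[m]$. It is
therefore homotopically discrete, and so weakly globular, in the sense of \cite[\S 1]{BP4}. Thus $\cK$
restricts to a comonad on the $n$-track categories of that paper.
\end{remark}

\begin{lemma}\label{lem-resolution}
Let $X\in\Trk{n}$.
\begin{itemize}
\item[(a)] Each degeneracy of $\cK_\bl X$ has the form $L(h)$ with $h$ injective. Hence it sends
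basic cells injectively to basic cells.
\item[(b)] For all $k\in\NN^n$ and $a,b\in\cO$, the augmentation
$(\cK_\bl X)_k(a,b)\to X_k(a,b)$ is a weak equivalence onto a discrete simplicial set.
\end{itemize}
\end{lemma}

\begin{proof}
In (a) we have $h=(UL)^i\eta U\cK^{p-i}$, which is a split monomorphism because
$U\varepsilon\circ\eta U$ is the identity. For (b), the maps $\eta U\cK^{p}$ are an extra degeneracy for
$U\cK_\bl X\to UX$.
\end{proof}

\begin{definition}\label{def-boundary}
For $Y\in\Trk{n}$ and $T\subseteq\{1,\dots,n\}$, let $b_TY\subseteq Y$ be the subobject given in each
multidegree by the subcategory generated by the faces $Y^{\{i\}}$ with $i\in T$. It is functorial in
$Y$, and $b_\emptyset Y$ has only identities. We define $\SO$-categories
\[
Q=\Diag\cK_\bl X,\qquad Q^S=\Diag(\cK_\bl X)^S,\qquad \partial_TX=\Diag b_T\cK_\bl X .
\]
\end{definition}

\begin{proposition}\label{prop-cofibrant}
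For each $S$, the map $Q^S\to\Diag X^S$ is a cofibrant replacement. In particular, so is
$Q\to\Diag X$. The object $\partial_TX$ is cofibrant, its inclusion in $Q$ is a cofibration, and
\[
\partial_TX\simeq\operatorname*{hocolim}_{\emptyset\neq S\subseteq T}\Diag X^S .
\]
\end{proposition}

\begin{proof}
The map $Q^S\to\Diag X^S$ is a weak equivalence by Lemma \ref{lem-resolution}(b) and (D1).

The category $Q_q$ is free on the pairs $(g,j)$, where $g$ is a basic cell of $\cK_qX$, of degree $k$
say, and $j=(j_1,\dots,j_n)$ is a tuple of functions $j_i:[q]\to[k_i]$. By
Lemma \ref{lem-resolution}(a), degeneracies preserve these generators. The subcategory $Q^S_q$ is free
on the pairs with $j_i$ constant for all $i\in S$. Likewise, $(\partial_TX)_q$ is free on the pairs with
$j_i$ constant for some $i\in T$.

Any inclusion $Q'\subseteq Q''$ of simplicial subcategories spanned by sets of generators is a free
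map. Indeed, if a degeneracy $s_r\gamma$ lies in $Q'$, then so does $\gamma=d_rs_r\gamma$. This proves
the statements about cofibrations.

The generators of $Q^{S\cup S'}$ are those common to $Q^S$ and $Q^{S'}$, and $F$ preserves colimits.
So the colimit of the $Q^S$ for $\emptyset\neq S\subseteq T$ is $\partial_TX$. For the same reason, the
latching object of this diagram at $S$ is the subcategory of $Q^S$ spanned by the generators of the
$Q^{S'}$ with $S\subsetneq S'\subseteq T$. The latching maps are thus cofibrations, so the colimit is a
homotopy colimit.
\end{proof}

\section{$\SO$-cohomology and comonad cohomology}\label{sec-main}

In this section we prove our main result, Theorem \ref{thm-main}. Throughout, $X\in\Trk{n}$, $M$ is a
module over $X$, $T\subseteq\{1,\dots,n\}$, and $t=|T|$.

\begin{definition}
Following \cite{BB}, the \emph{comonad cohomology} of $X$ with coefficients in an abelian group object
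$A$ of $\Trk{n}/X$ is
\[
\HC{s}(X;A)=H^s\Hom_X(\cK_\bl X,A).
\]
By adjunction, an $s$-cochain assigns an element of $A_g$ to each non-identity cell $g$ of $\cK^sX$.

The relative group $\HSO{*}(X,\partial_TX;M)$ is the cohomology of the kernel of the restriction
$D^\bl(Q)\to D^\bl(\partial_TX)$. This restriction is onto, since $\partial_TX\to Q$ is a free map.
\end{definition}

For $Y\to X$ in $\Trk{n}$, let $D_T^\bl(Y)$ be the kernel of $D^\bl(Y)\to D^\bl(b_TY)$.

\begin{lemma}\label{lem-acyclic}
For any map $Y=LG\to X$, the complex $\Tot D_T^\bl(Y)$ vanishes in degrees below $t$ and is exact in
degrees above $t$. Its group of $t$-cocycles is $\Hom_X(Y,E_TM)$, naturally for all maps over $X$.
\end{lemma}

\begin{proof}
A basic cell $g$ of degree $k$ determines a map $J[k]\to X(a,b)$. The pullback of $M$ along it is a
constant local system $M_g$, because each $J[k_i]$ is contractible. Derivations on a free category are
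freely determined on generators, so
\[
\Tot D^\bl_T(Y)\cong\prod_g\Hom(R_1\otimes\dots\otimes R_n,\ M_g).
\]
Here $R_i$ is the unnormalized chain complex of $J[k_i]$ if $i\notin T$, and that of $J[k_i]$ relative
to its discrete subcomplex of vertices if $i\in T$.

These are complexes of free abelian groups. For $i\notin T$, the homology of $R_i$ is $\ZZ$ in degree
$0$. For $i\in T$, the complex $R_i$ vanishes in degree $0$, and its homology is $\ZZ^{k_i}$ in degree
$1$. So the tensor product vanishes below degree $t$, and is chain homotopy equivalent to a complex
concentrated in degree $t$. This gives the first two assertions.

In total degree $t$ only the multidegree $1_T$ contributes. The $t$-cocycles are therefore the
$c\in D^{1_T}(Y)$ which vanish on $b_TY$ and satisfy $\delta_ic=0$ for all $i$. The first condition
follows from the second, since a $1$-cocycle in direction $i$ vanishes on cells which are degenerate in
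that direction. Now apply \eqref{eq-cocycles}.
\end{proof}

\begin{theorem}\label{thm-main}
For every $n$-fold track category $X$, module $M$ and set $T$ of $t$ directions, there are natural
isomorphisms
\[
\HC{s}(X;E_TM)\cong\HSO{s+t}(X,\partial_TX;M)\qquad(s\geq0),
\]
and the relative groups vanish in degrees below $t$. In particular:
\begin{itemize}
\item[(a)] $\HC{s}(X;M)\cong\HSO{s}(X;M)$ for all $s\geq0$.
\item[(b)] There is a natural long exact sequence
\begin{multline*}
\cdots\to\HSO{s+t-1}(X;M)\to\HSO{s+t-1}(\partial_TX;M)\to\HC{s}(X;E_TM)\\
\xrightarrow{\ \kappa\ }\HSO{s+t}(X;M)\to\cdots .
\end{multline*}
Here $\kappa[z]=[\AW z]$, where $z$ is viewed in $D^{1_T}(\cK_sX)$ by \eqref{eq-cocycles}.
\end{itemize}
\end{theorem}

\begin{proof}
Consider the $(n+1)$-fold cosimplicial abelian group $D^{p,k}=D^k_T(\cK_pX)$, with the resolution
index $p$ placed first. We have maps of cochain complexes
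\[
\Hom_X(\cK_\bl X,E_TM)[-t]\longrightarrow\Tot D\xrightarrow{\ \AW\ }\Diag D .
\]
The first is the inclusion given by Lemma \ref{lem-acyclic}. It is a quasi-isomorphism for each fixed
$p$, and so is a quasi-isomorphism, because the double complex lies in the first quadrant. The second
is a quasi-isomorphism by (D3). Finally, $\Diag D$ is by construction the kernel of
$D^\bl(Q)\to D^\bl(\partial_TX)$. This proves the first assertion.

By Proposition \ref{prop-cofibrant} and \eqref{eq-so}, the complexes $D^\bl(Q)$ and
$D^\bl(\partial_TX)$ compute the $\SO$-cohomology of $X$ and of $\partial_TX$. So (b) is the long exact
sequence of the restriction map. For $T=\emptyset$ we have $D^\bl(\partial_TX)=0$, which gives (a).
\end{proof}

Since $\partial_{\{i\}}X=Q^{\{i\}}$ is a cofibrant replacement of $\Diag X^{\{i\}}$, we deduce:

\begin{corollary}\label{cor-les}
For each $1\leq i\leq n$ there is a natural long exact sequence
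\[
\cdots\to\HSO{s}(X;M)\to\HSO{s}(X^{\{i\}};M)\to\HC{s}(X;E_{\{i\}}M)\to\HSO{s+1}(X;M)\to\cdots .
\]
For $n=1$ this is \eqref{eq-bp}, for the comonad $\cK$.
\end{corollary}

We say that $X$ has \emph{free faces} if, for every $S\neq\emptyset$, the $\SO$-category $\Diag X^S$ is
weakly equivalent to a constant free category. For $n=1$ this means that $X_0$ is free.

\begin{corollary}\label{cor-free-faces}
If $X$ has free faces, then $\kappa:\HC{s}(X;E_TM)\to\HSO{s+t}(X;M)$ is bijective for $s\geq1$ and onto
for $s=0$.
\end{corollary}

\begin{proof}
We may assume $t\geq1$. For $S\neq\emptyset$ the category $\pi_0\Diag X^S$ is free. Lifting its
generators to vertices exhibits it as a constant cofibrant replacement of $\Diag X^S$. So
$D^\bl(Q^S)$ has cohomology only in degree $0$.

Next, the alternating sums of restrictions form an exact sequence of complexes
\[
0\to D^\bl(\partial_TX)\to\bigoplus_{S\subseteq T,\,|S|=1}D^\bl(Q^S)\to
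\bigoplus_{S\subseteq T,\,|S|=2}D^\bl(Q^S)\to\dots\to D^\bl(Q^T)\to0 .
\]
Indeed, in each degree it is a product over the generators $\gamma$ of $\partial_TX$. The factor at
$\gamma$ is the augmented cochain complex, with coefficients $M_\gamma$, of the simplex on the nonempty
set $\{i\in T:\gamma\in Q^{\{i\}}\}$. It follows that $\HSO{m}(\partial_TX;M)=0$ for $m\geq t$, and
Theorem \ref{thm-main}(b) applies.
\end{proof}

\section{Restricted comonads}\label{sec-restricted}

We now ask how many of the generators of $\cK$ are needed. For a nonempty $I\subseteq\NN^n$, let
$\cK^I$ be the comonad defined as in \S\ref{ss-comonad}, using only degrees $k\in I$. It is a subcomonad
of $\cK$, and we denote its cohomology by $H^*_I$. For $I=\{(1,\dots,1)\}$, the right adjoint sends $X$
to its graph of top cells. So in this case $\cK^I$ is the arrow comonad of \cite[\S 3.5]{BP3} when
$n=1$, and its iterate from \cite[\S 2]{BP4} in general.

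\begin{mysubsection}{Categories with one mapping object}\label{ss-sigma}
Let $\cO=\{0,1\}$. For an $n$-fold groupoid $Y$, let $\Sigma Y$ have $\Sigma Y(0,1)=Y$ and no other
non-identity cells. An abelian group $A$ defines a module over $\Sigma Y$, with fiber $A$ over $Y$ and
$0$ over the identities. Since $\Diag\Sigma Y$ is free, \eqref{eq-so} gives
$\HSO{*}(\Sigma Y;A)=H^*(\Diag Y;A)$.

As $J[k]$ is connected, we have $\cK^I_p\Sigma Y=\Sigma Y_p'$, where
\begin{myeq}\label{eq-bar}
Y'_p=\coprod_{J[k^p]\to\dots\to J[k^0]\to Y}J[k^p]\qquad(k^0,\dots,k^p\in I).
\end{myeq}
The faces and degeneracies are those of the bar construction.
\end{mysubsection}

\begin{proposition}\label{prop-counterexample}
The sequence \eqref{eq-bp} does not exist in general for the arrow comonad, even when $X$ is finite and
$X_0$ is free.
\end{proposition}

\begin{proof}
Take $n=1$, $I=\{1\}$, $A=\ZZ/3$, and $X=\Sigma G$ for a group $G$. Then $EA=\Sigma(G\times A)$, so the
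cochain complex is $\Hom(Y'_\bl,A)$, the group of functors from $Y'_\bl$ to the group $A$.

By \eqref{eq-bar}, $Y'_\bl$ depends only on the set $G=\Hom(J[1],G)$ with the action of the four
endomorphisms of $J[1]$. These send $g$ to $g$, $g^{-1}$, $1$ and $1$. Each of $\ZZ/9$ and $(\ZZ/3)^2$
consists of an identity and four pairs of mutually inverse elements. So these two groups have
isomorphic $H^*_I(X;EA)$.

On the other hand, $X_0$ is free on one arrow, so \eqref{eq-bp} would give
$H^s_I(X;EA)\cong H^{s+1}(G;\ZZ/3)$ for $s\geq1$. The right side has dimension $1$ for $\ZZ/9$, and
dimension $s+2$ for $(\ZZ/3)^2$.
\end{proof}

\begin{remark}
The same example applies to Corollaries 4.13 and 4.18 of \cite{BP3}. The gap lies in the proof of
\cite[Lemma 3.15]{BP3}, in vertical dimensions $\geq2$. There the projection from the $1$-cells of the
resolution to their components is treated as a fold map of simplicial sets. But the two sheets are not
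preserved by the face $d_0$ of \eqref{eq-bar}, which applies an arbitrary map $J[1]\to J[1]$.
\end{remark}

Let $\bar I=\{k\in\NN^n: k\leq l\text{ for some }l\in I\}$, and let
\[
\rho=\min\{|l|:\ l\notin\bar I\}.
\]
Thus $\rho=\infty$ exactly when $I$ is cofinal.

\begin{theorem}\label{thm-range}
The restriction map $\HSO{s}(X;M)\cong\HC{s}(X;M)\to H^s_I(X;M)$ is bijective for $s\leq\rho-2$ and
injective for $s=\rho-1$. If $\rho<\infty$, there are $X$ and $M$ for which the two groups are not
isomorphic in degree $\rho-1$. Hence $\cK^I$ computes $\SO$-cohomology for all $\cO$, $X$ and $M$ if and
only if $I$ is cofinal.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-acyclic} with $T=\emptyset$, the map in question is induced by
\begin{myeq}\label{eq-compare}
\Tot D^\bl(\cK_\bl X)\longrightarrow\Tot D^\bl(\cK^I_\bl X).
\end{myeq}
The proof of Lemma \ref{lem-resolution} applies to $\cK^I$, giving (a) in full and (b) for $k\in I$. If
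$k\leq l$, then degree $k$ is a natural retract of degree $l$, so (b) holds for all $k\in\bar I$. For such
$k$, both $(\cK_\bl X)_k$ and $(\cK^I_\bl X)_k$ are cofibrant replacements of the category $X_k$. Hence
$D^k(\cK_\bl X)\to D^k(\cK^I_\bl X)$ is a quasi-isomorphism by \eqref{eq-so}.

It follows that, for finite $r\leq\rho$, the map \eqref{eq-compare} becomes a quasi-isomorphism after
dividing both sides by the subcomplexes where $|k|\geq r$. These subcomplexes vanish below degree $r$.
So the quotient maps are bijective on $H^s$ for $s\leq r-2$, and injective for $s=r-1$. This proves the
first assertion.

Now suppose $\rho<\infty$. Choose $l\notin\bar I$ with $|l|=\rho$, and take $X=\Sigma J[l]$ and $M=\QQ$.
Then $\HSO{*}(X;\QQ)$ is the cohomology of a point. Let $\cJ$ be the full subcategory of $n$-fold
groupoids on the $J[m]$ with $m\in I$. By \eqref{eq-bar}, $H^*_I(X;\QQ)$ is dual to
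\begin{myeq}\label{eq-tor}
\operatorname{Tor}^{\cJ}_*\big(\QQ\Hom(-,J[l]),\ \QQ\big).
\end{myeq}
A map $J[k]\to J[m]$ is a tuple of functions $[k_i]\to[m_i]$. We may therefore define covariant functors
\[
\Lambda_k(J[m])=\bigotimes_{i=1}^n\Lambda^{k_i+1}\QQ\langle[m_i]\rangle ,
\]
where $\QQ\langle[m_i]\rangle$ is the vector space with basis $[m_i]$. Together they form the oriented
cellular chain complex of $\Delta^{m_1}\times\dots\times\Delta^{m_n}$. So they resolve the constant
functor $\QQ$.

If $k\notin\bar I$, then $\Lambda_k$ vanishes on $\cJ$. If $k\leq m\in I$, then $\Lambda_k$ is a retract of
$\QQ\Hom(J[k],-)$ by antisymmetrization, and hence of $\QQ\Hom(J[m],-)$. In this case $\Lambda_k$ is
projective on $\cJ$, and the evaluation map
$\QQ\Hom(-,J[l])\otimes_{\cJ}\Lambda_k\to\Lambda_k(J[l])$ is an isomorphism by the Yoneda lemma.

Thus \eqref{eq-tor} is the homology of the union of those cells of
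$\Delta^{l_1}\times\dots\times\Delta^{l_n}$ whose multidimension lies in $\bar I$. By the minimality of
$|l|$, this union is the boundary sphere $S^{\rho-1}$. So $H_I^{\rho-1}(X;\QQ)$ has dimension one more than
$\HSO{\rho-1}(X;\QQ)$.
\end{proof}

\begin{remark}
For $I=\{(1,\dots,1)\}$ we have $\rho=2$, and we may take $l=(2,0,\dots,0)$. The object
$X=\Sigma J[l]$ is weakly globular. The proof shows that the free $\SO$-category $\Diag\cK^I_\bl X$ is not
weakly equivalent to $\Diag X$. So the iterated arrow comonad fails to give a cofibrant replacement for
every $n\geq1$, and so does $\cK^I$ for any finite $I$.
\end{remark}

\section{Linear extensions}\label{sec-ext}

We now interpret $\HC{2}$ and the map $\kappa$ on it. Fix $X\in\Trk{n}$ and a module $M$, and put $A=EM$.
We regard an $(n+1)$-fold track category as a simplicial object in $\Trk{n}$ along its first direction,
which we number $0$. The next definition combines the linear extensions of \cite{BW} with the $2$-torsors
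of \cite{Du}.

\begin{definition}\label{def-extension}
A \emph{linear extension} of $X$ by $M$ is an object $\tX\in\Trk{n+1}$ with an augmentation
$\tX_\bl\to X$ and an action $A\times_X\tX_1\to\tX_1$ in $\Trk{n}$. For each cell $x$ of $X$, we require
that the fiber groupoid $\tX_x$ be nonempty and connected, that $A_x$ act freely and transitively on each
of its hom-sets, and that
\begin{myeq}\label{eq-linear}
(a\cdot\alpha)\circ(b\cdot\beta)=(a+b)\cdot(\alpha\circ\beta).
\end{myeq}
A \emph{morphism} of extensions is an equivariant map over $X$. Two extensions are \emph{equivalent} if
they are joined by a zigzag of morphisms.
\end{definition}

\begin{mysubsection}{The factor set}\label{ss-factor}
Let $\tX$ be a linear extension. Its fibers are nonempty, so by lifting basic cells we can choose a map
$u:\cK_0X\to\tX_0$ over $X$. Its fibers are connected, so we can likewise choose $\tau:\cK_1X\to\tX_1$ with
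$\tau(e):u(d_1e)\to u(d_0e)$. By Lemma \ref{lem-resolution}(a) we may also require $\tau s_0=s_0u$. The
\emph{factor set} $z:\cK_2X\to A$ is defined by
\begin{myeq}\label{eq-factor}
\tau(d_1\sigma)=z(\sigma)\cdot\big(\tau(d_0\sigma)\circ\tau(d_2\sigma)\big).
\end{myeq}
This is a map in $\Trk{n}/X$, because the action identifies $A\times_X\tX_1$ with the object of parallel
pairs of arrows. It is normalized. Expanding the long edge of a $3$-simplex in two ways gives
$z_{013}+z_{123}=z_{023}+z_{012}$, so $z$ is a cocycle.

Given another choice $(u',\tau')$, lift basic cells to obtain $h:\cK_0X\to\tX_1$ with
$h(v):u(v)\to u'(v)$. Define $b:\cK_1X\to A$ by
\[
\tau'(e)\circ h(d_1e)=b(e)\cdot\big(h(d_0e)\circ\tau(e)\big).
\]
Then $z'=z-\delta b$ by \eqref{eq-linear}. So $\chi(\tX)=[z]\in\HC{2}(X;EM)$ is well defined. Composing
$u$ and $\tau$ with a morphism shows that it depends only on the equivalence class of $\tX$.
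\end{mysubsection}

\begin{mysubsection}{The extension defined by a cocycle}\label{ss-twisted}
A normalized $2$-cocycle $z:\cK_2X\to A$ is the same as a simplicial map
$\hat z:\cK_\bl X\to A\otimes Z^2$ over $X$, where $Z^2$ is placed in direction $0$. Let
\[
W(z)=\cK_\bl X\times_{A\otimes Z^2}(A\otimes C^1).
\]
Let $X(z)$ be obtained from $W(z)$ by taking fundamental groupoids in direction $0$. Since the fundamental
groupoid functor preserves finite products, $X(z)$ is again a multisimplicial object in $\Cato$.

Explicitly, $X(z)_0=\cK_0X$. The arrows over a cell $x$ are generated by the pairs $(e,a)$, with $e$ a cell
of $\cK_1X$ over $x$ and $a\in A_x$. The pairs $(s_0v,0)$ are identities, and each cell $\sigma$ of
$\cK_2X$ gives the relations
\begin{myeq}\label{eq-relations}
(d_0\sigma,a)\circ(d_2\sigma,b)=(d_1\sigma,\ a+b-z(\sigma)).
\end{myeq}
\end{mysubsection}

\begin{lemma}\label{lem-twisted}
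The object $X(z)$ is a linear extension of $X$ with factor set $z$, and
$\Diag W(z)\to\Diag X(z)$ is a weak equivalence.
\end{lemma}

\begin{proof}
For a cell $x$ of $X$, the simplicial set $(\cK_\bl X)_x$ is weakly contractible by
Lemma \ref{lem-resolution}(b). The map $W(z)_x\to(\cK_\bl X)_x$ is a principal fibration whose group
$A_x\otimes Z^1$ is the nerve of $A_x$. So the inclusion of each fiber is a weak equivalence. Hence
$X(z)_x$ is connected with vertex groups $A_x$, and $W(z)_x\to X(z)_x$ is a weak equivalence. By (D1), this
gives the last assertion.

The principal action induces functors $A_x\times X(z)_x\to X(z)_x$, compatible with composition of cells and
with simplicial operators. This is an action satisfying \eqref{eq-linear}, and it is free and transitive on
hom-sets.

We must check that $X(z)$ is a groupoid in the directions $1,\dots,n$. Since $X(z)_p$ is an iterated fiber
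product of copies of $X(z)_1$ over $\cK_0X$, it suffices to treat $X(z)_1$. Fix a pair of objects and all
indices but one. Let $H\to B$ be the resulting map of simplicial sets coming from
$X(z)_1\to\cK_0X\times_X\cK_0X$. Then $B$ satisfies \eqref{eq-tree}, so we may verify \eqref{eq-tree} for
$H$ over each $\beta\in B_m$ separately.

Let $\beta$ lie over the cell $x$. The lifts of $\beta$ to $H$ form an $A_x$-torsor. The lifts of
$\beta|_\Gamma$ to $H$ form a torsor under the group of lifts of $x|_\Gamma$ to $A$. Restriction identifies
$A_x$ with this group, because $A$ and $X$ satisfy \eqref{eq-tree}. An equivariant map of torsors is
bijective, as required.

Finally, take $u$ to be the identity and $\tau(e)=(e,0)$. Then \eqref{eq-relations} gives
\eqref{eq-factor}.
\end{proof}

\begin{theorem}\label{thm-extensions}
Let $X\in\Trk{n}$, and let $M$ be a module over $X$.
\begin{itemize}
\item[(a)] The map $\chi$ is a bijection from the equivalence classes of linear extensions of $X$ by $M$ to
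$\HC{2}(X;EM)$.
\item[(b)] For each linear extension $\tX$, the map $\Diag\tX\to\Diag X$ is classified by
$\kappa\chi(\tX)\in\HSO{n+2}(X;M)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Every class has a normalized representative, so $\chi$ is onto by Lemma \ref{lem-twisted}. Suppose that
$\tX$ has factor set $z$ for the choice $(u,\tau)$. By \eqref{eq-linear} and \eqref{eq-factor}, the
assignment $v\mapsto u(v)$, $(e,a)\mapsto a\cdot\tau(e)$ respects \eqref{eq-relations}. It therefore defines a
morphism $X(z)\to\tX$.

Any normalized cocycle cohomologous to $z$ has the form $z-\delta b$ with $b$ normalized. It is then the
factor set for the choice $(u,b\cdot\tau)$. So two extensions with the same class receive morphisms from a
common $X(z)$, and $\chi$ is injective.

(b) The morphism $X(z)\to\tX$ is an equivalence on each fiber groupoid. By (D1) and
Lemma \ref{lem-twisted}, we may therefore replace $\Diag\tX$ by $\Diag W(z)$. Form the degreewise tensor
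products
\[
V=C^1\otimes(Z^1)^{\otimes n}\qquad\text{and}\qquad V'=Z^2\otimes(Z^1)^{\otimes n}.
\]
Then, over $\Diag X$, we have
\[
\Diag W(z)=Q\times_{M\otimes V'}(M\otimes V).
\]
Now $V$ is contractible and $V\to V'$ is onto. By \S\ref{ss-so}, the maps
$\Diag X\to M\otimes V\to M\otimes V'$ factor the zero section as a weak equivalence followed by a
fibration. So $\Diag W(z)$ is the homotopy pullback of the zero section along $\Diag\hat z$.

Under the Dold--Kan correspondence, the cup product $V'\to Z^{n+2}$ is the Alexander--Whitney map from the
normalized complex of $V'$ to the tensor product of the normalized complexes of its factors. The latter is
$\ZZ$ in degree $n+2$. By (D3) the cup product is thus a homotopy equivalence. It induces a weak equivalence
$M\otimes V'\to M\otimes Z^{n+2}$ preserving zero sections.

So $\Diag W(z)\to\Diag X$ is classified by the composite $Q\to M\otimes V'\to M\otimes Z^{n+2}$. As a cocycle,
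this sends $y\in Q_{n+2}$ to the value of $z$ on the face of $y$ with vertices $0,1,2$ in direction $0$ and
vertices $i+1,i+2$ in each direction $i\geq1$. This cocycle is $\AW z$, which represents $\kappa[z]$.
\end{proof}

\section{Postnikov systems}\label{sec-post}

It remains to show that the Postnikov tower of any $\SO$-category is a tower of linear extensions. We use a
fundamental $n$-fold groupoid built from joins. It is patterned on the ordinal sum construction of \cite{BP2}
(compare \cite{CHR} for $n=2$), and we prove directly the properties that we need.

\begin{mysubsection}{The fundamental $n$-fold groupoid}\label{ss-fundamental}
Regard $[m]$ as the discrete subcomplex of vertices of $\Delta[m]$. For $k\in\NN^n$, form the joins
\[
B^k=[k_1]*\dots*[k_n]\ \subseteq\ \Delta_*^k=\Delta[k_1]*\dots*\Delta[k_n].
\]
A join with a contractible factor is contractible. The complex $B^k$ has the homotopy type of a wedge of
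$(n-1)$-spheres, with $\tilde H_{n-1}(B^k)=\bigotimes_i\tilde H_0([k_i])$. Hence, naturally in $k$,
\begin{myeq}\label{eq-join}
\Hom(\tilde H_{n-1}(B^k),\ZZ)=Z^1_{k_1}\otimes\dots\otimes Z^1_{k_n}.
\end{myeq}

Let $Y$ be a Kan complex. For $B\subseteq C$, write $[C,Y]_B$ for the set of maps $C\to Y$ modulo homotopy
relative to $B$. If $B\subseteq C\subseteq C'$ with $C$ and $C'$ contractible, then $Y^{C'}\to Y^C$ is a
trivial fibration over $Y^B$. So restriction is a bijection
\begin{myeq}\label{eq-restrict}
[C',Y]_B\cong[C,Y]_B .
\end{myeq}
Define an $n$-fold simplicial set $\Pi_nY$ by
\[
(\Pi_nY)_k=[\Delta^k_*,Y]_{B^k}.
\]
Thus $\Pi_1Y$ is the fundamental groupoid. Restriction from $\Delta[p]*\Delta_*^k$ to $\Delta_*^k$ gives an
augmentation $\Pi_{n+1}Y\to\Pi_nY$.

There is a local system $\pi_{n+1}Y$ on $\Pi_nY$. Its fiber at $[f]$ is $\pi_{n+1}(Y,f(v))$ for any vertex $v$,
different vertices being compared along paths in $\Delta_*^k$. All these constructions preserve finite
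products. They can therefore be applied to the mapping spaces of a fibrant $\SO$-category.
\end{mysubsection}

\begin{lemma}\label{lem-pi-extension}
Let $Y$ be a fibrant $\SO$-category and $n\geq1$. Then $\Pi_nY\in\Trk{n}$, and $\Pi_{n+1}Y$ is a linear
extension of $\Pi_nY$ by $\pi_{n+1}Y$, naturally in $Y$.
\end{lemma}

\begin{proof}
By preservation of products, it suffices to construct the structure naturally for a Kan complex $Y$.

We first check \eqref{eq-tree} in direction $i$. Let $\Gamma\subseteq\Delta[k_i]$ be a spanning tree. For a
subcomplex $\Gamma'\subseteq\Gamma$, let $B(\Gamma')$ be the join $B^k$ with its $i$-th factor replaced by
$\Gamma'$. By \eqref{eq-restrict}, $(\Pi_nY)_k=[B(\Gamma),Y]_{B^k}$. The complex $B(\Gamma)$ is obtained from
$B^k$ by attaching $B(e)$ along $B(\partial e)$, independently for each edge $e$ of $\Gamma$. So an element of
this set is a map $B^k\to Y$, together with a class in $[B(e),Y]_{B(\partial e)}$ extending it for each $e$.

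Again by \eqref{eq-restrict}, the vertices and edges of $\Pi_nY$ in direction $i$ are the maps $B(v)\to Y$ and
the classes in $[B(e),Y]_{B(\partial e)}$. In a map $\Gamma\to\Pi_nY$, the maps $B(v)\to Y$ agree on
$B(\emptyset)$, since $\Gamma$ is connected. They therefore glue to a map on $B^k$. The two descriptions
coincide, which proves \eqref{eq-tree}.

Now put $\tX=\Pi_{n+1}Y$, and let $x\in(\Pi_nY)_k$. A representative of $x$ extends over
$\Delta[0]*\Delta^k_*$, so $\tX_x$ is nonempty. Given two objects of $\tX_x$, homotopy extension lets us choose
representatives which agree on $\Delta_*^k$. Together they define a map on the contractible complex
$[1]*\Delta^k_*$, and this extends over $\Delta[1]*\Delta_*^k$. So $\tX_x$ is connected.

Finally, let $l=(p,k)$. Up to homotopy relative to $B^l$, the complex $\Delta_*^l$ is obtained from $B^l$ by
coning off a wedge of $n$-spheres. So the extensions of a given map $B^l\to Y$, up to relative homotopy, form a
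torsor under $\Hom(H_n(B^l),\pi_{n+1}Y)$ whenever they exist. The difference of two extensions is the usual one:
on a sphere in $B^l$, it is obtained by gluing the two images of a bounding disc. It is natural in $l$ and $Y$.

By \eqref{eq-join}, the acting group is $A_x\otimes Z^1_p$, where $A=E\pi_{n+1}Y$. We thus obtain a simplicial
action of the nerve of $A_x$ on $\tX_x$. For $p=1$, a map $B^l\to Y$ records exactly the source and target of an
arrow, so the action is free and transitive on hom-sets. For $p=2$, compatibility with the faces is
\eqref{eq-linear}.
\end{proof}

\begin{theorem}\label{thm-postnikov}
Let $Y$ be a fibrant $\SO$-category and $n\geq1$. Then $\Diag\Pi_{n+1}Y\to\Diag\Pi_nY$ is naturally weakly
equivalent to $P^{n+1}Y\to P^nY$. The $k$-invariant $k_n$ is the image under $\kappa$ of the class
\[
\chi(\Pi_{n+1}Y)\in\HC{2}(\Pi_nY;\,E\pi_{n+1}Y)
\]
of the factor set \eqref{eq-factor}.
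\end{theorem}

\begin{proof}
By Lemma \ref{lem-pi-extension} and Theorem \ref{thm-extensions}(b), the map
$\Diag\Pi_{n+1}Y\to\Diag\Pi_nY$ is classified by $\kappa\chi(\Pi_{n+1}Y)$. Its homotopy fibers are thus of type
$K(\pi_{n+1}Y,n+1)$. By induction, the mapping spaces of $\Diag\Pi_nY$ are $n$-types. It is therefore enough to
construct, for a Kan complex $Y$, a natural product-preserving zigzag
\[
Y\xleftarrow{\ \alpha\ }\Diag\Psi\xrightarrow{\ \beta\ }\Diag\Pi_{n+1}Y
\]
in which $\alpha$ is a weak equivalence and $\beta$ is $(n+2)$-connected.

Put $\Psi_{p,k}=\Hom(\Delta[p]*B^k,Y)$, and let $\alpha$ be restriction to $\Delta[p]$. Fix $p$ and
$k'=(k_1,\dots,k_{n-1})$, and set $C=\Delta[p]*B^{k'}$. In the variable $k_n$, $\Psi$ is the \v{C}ech nerve of
$\Hom(C*\Delta[0],Y)\to\Hom(C,Y)$. This map is onto, since $C$ and its cone are contractible. So the \v{C}ech
nerve is weakly equivalent to the set $\Hom(C,Y)$. Removing the $k_i$ one at a time in this way, and using (D1),
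we see that $\alpha$ is a weak equivalence.

By \eqref{eq-restrict} we have $(\Pi_{n+1}Y)_{p,k}=[\Delta[p]*B^k,Y]_{[p]*B^k}$, and we let $\beta$ be the quotient
map. For fixed $k$, the simplicial set $\Psi_{\bl,k}$ is the disjoint union of the slices $Y_{/b}$ over all
$b:B^k\to Y$. The slice functor is right adjoint to the functor $(-)*B^k$, with values in simplicial sets under
$B^k$. The latter preserves monomorphisms and takes horn inclusions to weak equivalences, so the adjunction is a
Quillen adjunction. Hence $Y_{/b}$ is a Kan complex. Moreover, two of its edges are homotopic relative to their
endpoints precisely when their adjoints are homotopic relative to $[1]*B^k$.

So for fixed $k$, $\beta$ is the map from a Kan complex to its fundamental groupoid, and is $2$-connected. If some
$k_i=0$, then $B^k$ is contractible. In that case each inclusion
$\partial\Delta[p]*B^k\subseteq\Delta[p]*B^k$ is anodyne, so each $Y_{/b}$ is contractible, and $\beta$ is a weak
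equivalence for this $k$.

Now take diagonals in the variables $k_1,\dots,k_n$ in turn. We claim that after $j$ steps the map is
$(2+j)$-connected, and is a weak equivalence if one of the remaining $k_i$ is $0$. Indeed, assuming this for $j$,
the map is a weak equivalence for $k_{j+1}=0$ and is $(2+j)$-connected for $k_{j+1}\geq1$. So (D2) and (D1) give
the claim for $j+1$. The case $j=n$ completes the proof.
\end{proof}

For these functorial models, $\kappa$ need not be bijective. We conclude with models for which comonad
$2$-cocycles describe the whole group of possible $k$-invariants.

\begin{corollary}\label{cor-rebuild}
Let $Y$ be a fibrant $\SO$-category. There are $X_{(n)}\in\Trk{n}$ and normalized $2$-cocycles
$z_n:\cK_2X_{(n)}\to E\pi_{n+1}Y$, for $n\geq1$, such that
\[
X_{(n+1)}=X_{(n)}(z_n)\qquad\text{and}\qquad\Diag X_{(n)}\simeq P^nY .
\]
For every module $M$ over $X_{(n)}$, the map $\kappa:\HC{2}(X_{(n)};EM)\to\HSO{n+2}(X_{(n)};M)$ is an isomorphism,
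and $\kappa[z_n]=k_n$.
\end{corollary}

\begin{proof}
We first show that if $X$ has free faces, then so does $X(z)$. Let $S\subseteq\{0,\dots,n\}$ be nonempty, and put
$S'=S\setminus\{0\}$. If $0\in S$, then $X(z)^S$ is
\[
(\cK X)^{S'}=F\Big(\coprod_k\bar X_k\times J[k]^{S'}\Big),
\]
constant in direction $0$. The components of $J[k]^{S'}$ are contractible, so the diagonal is weakly equivalent to
the free category on $\coprod_k\bar X_k\times\pi_0J[k]^{S'}$. If $0\notin S$, then $A_x=0$ for all cells $x$ in the
degrees which occur in $X^S$, since $Z^1_0=0$. The groupoids $X(z)_x$ are then contractible, so
$\Diag X(z)^S\simeq\Diag X^S$ by (D1).

Now replace $Y$ by a free fibrant model, and let $X_{(1)}=\Pi_1Y$. It has free faces, since $Y_0$ is free. We work
over $X_{(1)}$, from which the modules $\pi_{n+1}Y$ are pulled back.

Suppose that $X_{(n)}$ has free faces and that $\Diag X_{(n)}\simeq P^nY$ over $X_{(1)}$. Then $\kappa$ is bijective
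on $\HC{2}$ by Corollary \ref{cor-free-faces}, so we can choose a normalized $z_n$ with $\kappa[z_n]=k_n$. By
Theorem \ref{thm-extensions}(b), $\Diag X_{(n)}(z_n)\simeq P^{n+1}Y$ over $X_{(1)}$. By the first paragraph,
$X_{(n)}(z_n)$ again has free faces.
\end{proof}

\begin{remark}
The models $X_{(n)}$ are $n$-fold track categories, but we do not claim that they are weakly globular. Applying this
section to $\Sigma Y$ for a Kan complex $Y$ (cf.\ \S\ref{ss-sigma}) gives the same description of the Postnikov system
of an arbitrary space, with no assumption of connectedness or simplicity.
\end{remark}

\end{document}
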